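\documentclass[english]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{babel,lmodern,amsmath,amsthm,amssymb,enumitem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\begin{center}
{\Large Convergence of the Regularized Landau Equation and its Particle Method\\ to the Landau--Coulomb Equation}
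\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent\textbf{Abstract.}
We show that the regularized Landau equation of Carrillo, Hu, Wang and Wu, and the deterministic particle method based on it, converge to the homogeneous Landau equation when the regularization is removed. We treat the Coulomb interaction in three dimensions, without cutoff, for smooth positive data with Gaussian tails and with no smallness condition. The convergence is uniform on $[0,\infty)$ as soon as the mollified initial data converge in relative entropy. For particles started on a grid, with the scaling used in computations, we obtain the optimal second order on every bounded time interval. Following a strategy of Abels, Hurm and Moser \cite{AHM}, we compare with an approximate solution built from the local equation. The main tool is a nonlocal Ehrling inequality for the relative entropy, valid for arbitrary probability measures.
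\end{abstract}

\section{Introduction}
Let $\eps>0$ and $\psi_\eps(v):=(2\pi\eps^2)^{-3/2}e^{-|v|^2/(2\eps^2)}$ for $v\in\R^3$. We study the regularized Landau equation
\begin{alignat}{2}
\partial_t\mu+\dv\big(\mu\,U_\eps[\mu]\big)&=0&\quad&\text{ in }\R^3\times(0,\infty),\label{eq_reg1}\\
\mu|_{t=0}&=\mu_0&&\text{ in }\R^3.\label{eq_reg2}
\end{alignat}
The unknown $\mu_t$ is a probability measure describing the velocities in a plasma. The field is
\[
U_\eps[\mu](v):=-\int B_{\Lc_\eps\mu}(v,w)\,d\mu(w),\qquad \Lc_\eps\mu:=\psi_\eps*\log(\psi_\eps*\mu),
\]
where, with the convention $A(0):=0$,
\[
B_\varphi(v,w):=A(v-w)\big(\nabla\varphi(v)-\nabla\varphi(w)\big),\qquad A(z):=\frac{|z|^2\,\mathrm{Id}-z\otimes z}{|z|^3}.
\]
A measure $\mu_t=\sum_{i=1}^Nm_i\delta_{v_i(t)}$ solves \eqref{eq_reg1} if
\begin{equation}\label{eq_particles}
\dot v_i=-\sum_{j\neq i}m_jA(v_i-v_j)\big(\nabla\Lc_\eps\mu_t(v_i)-\nabla\Lc_\eps\mu_t(v_j)\big),\qquad i=1,\dots,N.
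\end{equation}
This is the particle method of Carrillo, Hu, Wang and Wu \cite{CHWW}. It conserves mass, momentum and energy, and it dissipates the entropy of $\psi_\eps*\mu$. In \cite{CHWW} the particles start on a grid of mesh size $h$, the variance of the mollifier is $\eps^2=0.64\,h^{1.98}$, and approximately second order accuracy is observed.

The operator $\Lc_\eps$ is a nonlocal version of the logarithm. Hence the formal limit for $\eps\to0$ is the Landau--Coulomb equation
\begin{equation}\label{eq_Landau}
\partial_tf+\dv(fU)=0,\qquad U(v):=-\int B_{\log f}(v,w)f(w)\,dw,\qquad f|_{t=0}=f_0.
\end{equation}
Guillen and Silvestre \cite{GS} proved that its solutions stay smooth for all times.

The available theory for regularized equations of the form \eqref{eq_reg1} concerns fixed $\eps$. Carrillo, Delgadino, Desvillettes and Wu \cite{CDDW} developed the gradient flow structure, and Carrillo, Delgadino and Wu \cite{CDW} justified the limit $N\to\infty$. The limit $\eps\to0$ is known for blob approximations of diffusion equations \cite{CCP,CESW,CJT}, and rates for smoothed particle hydrodynamics were obtained in \cite{GSW}.

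For the Landau equation there are results on other approximations. Kac's stochastic particle system converges also in the Coulomb case \cite{FW,Tabary2}. For score-based methods the error has been bounded in terms of the error in the learned score \cite{HW,IHW}. Kim, Lee and Son \cite{KLS} recently studied a particle approximation for very soft and Coulomb potentials that uses another regularization and an iterative algorithm. As far as we know, it has remained open whether \eqref{eq_reg1} or \eqref{eq_particles} converges to \eqref{eq_Landau}.

Our strategy comes from the work of Abels, Hurm and Moser \cite{AHM} on the nonlocal Allen--Cahn equation. They compare the nonlocal solution with an approximate solution of order $M$ of the local problem. They use the local stability argument and treat the difference of the two operators as an error. The estimates are closed with a nonlocal Ehrling inequality, which is proved by splitting frequencies.

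For \eqref{eq_Landau} the local stability argument is the relative entropy method, cf.~\cite{Tabary1}. We apply it to $\psi_\eps*\mu$. The difficulty is that mollification does not commute with transport. The commutator has the size of $\eps^2$ times a relative Fisher information, whereas the dissipation only involves values at the particles. Our Ehrling inequality (Theorem \ref{th_ehrling}) bounds this quantity by $C(RH+e^{-R})$ for all $R\ge1$, where $H$ is the relative entropy. This gives a Gronwall inequality with a logarithmic loss. For grid data we compensate for the loss by choosing $M$ large.

We write $\Hc(\rho|\bar\rho):=\int\rho\log(\rho/\bar\rho)\,dx$. The assumptions below are listed in Section \ref{sec_ass}.

\begin{Theorem}[\textbf{Convergence}]\label{th_conv}
Let $f_0$ satisfy \ref{A1}, let $f$ be the solution of \eqref{eq_Landau} and let $T>0$. For a solution $\mu$ of \eqref{eq_reg1}--\eqref{eq_reg2} in the sense of \ref{A2} set $H_0:=\Hc(\psi_\eps*\mu_0\,|\,\psi_\eps*f_0)$.
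\begin{enumerate}
\item There are $C,\eps_0>0$, depending only on $f_0$ and $T$, such that for $\eps\le\eps_0$ every solution satisfies
\[
\|\psi_\eps*\mu_t-f_t\|_{L^1(\R^3)}\le C\big(\sqrt{H_0}+\eps^2\big)^{e^{-Ct}}\quad\text{ for all }t\in[0,T].
\]
\item Let $\kappa>0$. There are $C,\eps_1>0$, depending only on $f_0,T,\kappa$, with the following property. Let $\eps\le\eps_1$. Let $\mu$ be either any solution with $\mu_0=f_0$, or the solution of \eqref{eq_particles} for the grid data \ref{A3} with $h\le\eps^{1+\kappa}$ and $L\ge|\log\eps|$. Then
\[
\sup_{t\in[0,T]}\|\psi_\eps*\mu_t-f_t\|_{L^1(\R^3)}\le C\eps^2.
\]
\item Along every sequence of solutions with $\eps\to0$ and $H_0\to0$ it holds
\[
\sup_{t\in[0,\infty)}\|\psi_\eps*\mu_t-f_t\|_{L^1(\R^3)}\to0.
\]
\end{enumerate}
\end{Theorem}

\begin{Remark}\upshape
\begin{enumerate}
\item Solutions exist globally and the particles never collide, see Theorem \ref{th_ex}.
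\item The second assertion covers the scaling $\eps=0.8\,h^{0.99}$ of \cite{CHWW}. The order is optimal, since already $\|\psi_\eps*f_0-f_0\|_{L^1}\ge c\eps^2$.
\item By Lemma \ref{th_data}, $H_0\to0$ for grid data whenever $h/\eps\to0$ and $L\to\infty$. For $N$ independent samples of $f_0$ it holds in probability whenever $N\eps^3\to\infty$. For such samples this condition is necessary for $L^1$-convergence even at $t=0$, see \cite{Devroye}.
\item Time is continuous in \eqref{eq_particles} and the outer convolution in $\Lc_\eps$ is exact. We do not analyse the further errors caused by time stepping or by a quadrature of this convolution.
\end{enumerate}
\end{Remark}

Section \ref{sec_prelim} contains the Ehrling inequality, the resulting commutator estimate and the construction of the approximate solution. In Section \ref{sec_reg} we solve \eqref{eq_reg1} and derive a stability estimate that is uniform in $\eps$. Theorem \ref{th_conv} is proved in Section \ref{sec_conv}.

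\section{Preliminaries}\label{sec_prelim}
\subsection{Notation}
We set $\jb v:=(1+|v|^2)^{1/2}$ and $\omega(s):=s\log(1/s)$. On $(0,1/e]$ the function $\omega$ is increasing and $s\le\omega(s)\le\sqrt s$. For a vector field $Y$ let
\[
[Y](v):=|Y(v)|+|v\cdot Y(v)|.
\]
By $\Bc$ we denote the functions on $[0,T]\times\R^3$ that are bounded and continuous together with all $v$-derivatives. A function of $(t,v)$, which may depend on a parameter $\sigma$, is \emph{tempered} if each of its derivatives in $(\sigma,v)$, including that of order zero, is continuous and bounded by $C\jb v^C$ for some $C$. For $K\ge1$, $\Ac_K$ is the set of smooth probability densities $g$ with
\[
|\nabla\log g(0)|\le K,\qquad|D^2\log g|\le K,\qquad K^{-1}e^{-K|v|^2}\le g\le Ke^{-|v|^2/K}.
\]

We have $A(z)\xi\cdot\xi=|z\times\xi|^2/|z|^3$ and
\begin{equation}\label{eq_Bsym}
B_\varphi(w,v)=-B_\varphi(v,w),\qquad v\cdot B_\varphi(v,w)=w\cdot B_\varphi(v,w).
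\end{equation}
If $D^2\varphi$ is bounded, then $|B_\varphi|\le C$ and $|\nabla_{v,w}B_\varphi|\le C/|v-w|$. Consequently
\begin{equation}\label{eq_Blip}
|B_\varphi(v,w)-B_\varphi(\bar v,\bar w)|\le C\,\frac{|v-\bar v|+|w-\bar w|}{|\bar v-\bar w|}.
\end{equation}
Indeed, one uses the gradient bound if the fraction is at most $\frac12$, and the boundedness otherwise.

Given a probability measure $\mu$ and $g\in\Ac_K$, we always write
\[
\rho:=\psi_\eps*\mu,\qquad\bar\rho:=\psi_\eps*g,\qquad r:=\rho/\bar\rho,\qquad H:=\Hc(\rho|\bar\rho)=\int\Phi(r)\bar\rho\,dx,
\]
where $\Phi(r):=r\log r-r+1$. For $x\in\R^3$ we use the probability measures
\[
d\pi_x(v):=\frac{\psi_\eps(x-v)}{\rho(x)}\,d\mu(v),\qquad d\bar\pi_x(v):=\frac{\psi_\eps(x-v)}{\bar\rho(x)}\,g(v)\,dv.
\]
In integrals with respect to them, $z:=(v-x)/\eps$. For every $\mu$ and every $F\ge0$,
\begin{equation}\label{eq_pi}
\eps\nabla\log\rho(x)=\int z\,d\pi_x,\qquad\int\Big(\int F(z)\,d\pi_x\Big)\rho(x)\,dx=\int F\psi_1\,dz.
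\end{equation}

\subsection{Assumptions}\label{sec_ass}
\begin{enumerate}[label=\textnormal{(A.\arabic*)}]
\item\label{A1} $f_0$ is a smooth positive probability density, $f_0\le Ce^{-|v|^2/C}$ for some $C>0$, and $D^k\log f_0$ is bounded for every $k\ge2$.
\item\label{A2} A \emph{solution} of \eqref{eq_reg1} is a narrowly continuous curve of probability measures, with locally bounded second moments, that satisfies \eqref{eq_reg1} in the sense of distributions.
\item\label{A3} For $h>0$ and $x\in\R^3$ let $\nu_{h,x}:=h^3\sum_{n\in\Z^3}f_0(x+hn)\delta_{x+hn}$, and let $\nu_{0,x}:=f_0\,dv$. \emph{Grid data} are the restriction of some $\nu_{h,x_0}$, $h>0$, to $[-L,L]^3$, $L\ge1$, normalized to mass one.
\end{enumerate}

\begin{Remark}\upshape
Gaussians with arbitrary positive definite covariance and finite mixtures of Maxwellians satisfy \ref{A1}. No symmetry or closeness to equilibrium is required.
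\end{Remark}

\subsection{Inequalities}
In this section $\mu$ is an arbitrary probability measure, $g\in\Ac_K$, and $\eps$ is small depending on $K$. Constants depend only on $K$ and on their indices, unless stated otherwise. The first assertion of the next lemma is a variant of a bound in \cite{PW}.

\begin{Lemma}[\textbf{Gaussian Smoothing}]\label{th_gauss}
\begin{enumerate}
\item If $P:=\mu(B_s(v))>0$, then for all $x$
\begin{equation}\label{eq_score}
\eps^2|\nabla\log\rho(x)|\le|x-v|+s+\eps\sqrt{2\log(1/P)}.
\end{equation}
\item It holds $\bar\rho\in\Ac_C$, $|D^2\Lc_\eps g|\le C$ and $\int|z|^k\,d\bar\pi_x\le C_k(1+\eps|x|)^k$.
\item Let $D^k\log g$ be bounded for all $k\ge2$. Then, with constants depending on these bounds,
\[
|\nabla(\Lc_\eps g-\log g)|\le C\eps^2\jb v,\qquad|D^3\Lc_\eps g|\le C,\qquad\|D_v^k\bar\pi_x\|_{L^1}\le C_k\eps^{-k}.
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
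\textit{Ad 1.} By Jensen's inequality,
\[
\exp\Big(\frac12\int|z|^2d\pi_x\Big)\le\int e^{|z|^2/2}d\pi_x=\frac{\psi_\eps(0)}{\rho(x)}\le\frac1P\exp\frac{(|x-v|+s)^2}{2\eps^2}.
\]
Now use \eqref{eq_pi}.

\textit{Ad 2.} Let $u:=\log g$ and $2K\eps^2\le1$. The strictly concave function $u-|\cdot-x|^2/(2\eps^2)$ has a maximum point $y$. From $y-x=\eps^2\nabla u(y)$ we get $|y-x|\le C\eps^2\jb x$. Under $\bar\pi_x$ the variable $z'=(v-y)/\eps$ has a density proportional to
\begin{equation}\label{eq_post}
e^{q(z')}\psi_1(z'),\qquad q(z'):=u(y+\eps z')-u(y)-\eps\nabla u(y)\cdot z',\qquad|q(z')|\le\tfrac14|z'|^2.
\end{equation}
Hence $\int|v-y|^kd\bar\pi_x\le C_k\eps^k$, which gives the moment bound. Moreover,
\begin{equation}\label{eq_cum}
\nabla\log\bar\rho=\int\nabla u\,d\bar\pi_x,\qquad D^2\log\bar\rho=\int D^2u\,d\bar\pi_x+\mathrm{Cov}_{\bar\pi_x}(\nabla u).
\end{equation}
The covariance is $O(\eps^2)$ because $\nabla u$ is Lipschitz. The Gaussian bounds for $\bar\rho$ follow from those for $g$.

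\textit{Ad 3.} The measure $\bar\pi_x$ has mean $x+\eps^2\nabla\log\bar\rho(x)$ and variance $O(\eps^2)$. Expanding $\nabla u$ around the mean in \eqref{eq_cum} gives $|\nabla\log\bar\rho-\nabla u|\le C\eps^2\jb x$. Together with $|\psi_\eps*\nabla u-\nabla u|\le C\eps^2$ this is the first bound. Next, $D^3\log\bar\rho$ is a sum of the mean of $D^3u$, covariances of $D^2u$ and $\nabla u$, and the third central moment of $\nabla u$. All of these are bounded. The last bound follows by differentiating \eqref{eq_post}.
\end{proof}

Young's inequality $b(r-1)\le\Phi(r)+e^b-1-b$ gives $\int|b||\rho-\bar\rho|\le H+\int b^2e^{|b|}\bar\rho$ for measurable $b$. We choose $b=c\sqrt H\jb x^2$ and $b=c|x|^2\mathbf 1_{|x|>1/\eps}$ with $c$ small. For $H\le1$ we obtain
\begin{equation}\label{eq_pinsker}
\int\jb x^2|\rho-\bar\rho|\,dx\le C\sqrt H,\qquad\int_{|x|>1/\eps}|x|^2\rho\,dx\le C\big(H+e^{-1/(C\eps^2)}\big).
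\end{equation}
The first estimate is the weighted Pinsker inequality of Bolley and Villani \cite{BV}.

For a multi-index $\alpha$ set
\[
m_\alpha(x):=\int z^\alpha\,d(\pi_x-\bar\pi_x).
\]
By \eqref{eq_pi}, the $m_\alpha$ with $|\alpha|=1$ are the components of $\eps\nabla\log r$. The next result takes the place of the nonlocal Ehrling inequality of \cite{AHM}. It is essential that $R$ appears only to the first power for $k=1$.

\begin{Theorem}[\textbf{Nonlocal Ehrling Inequality for the Entropy}]\label{th_ehrling}
For $|\alpha|=k\ge1$ and all $R\ge1$ it holds
\[
\int_{|x|\le1/\eps}|m_\alpha|^2\rho\,dx\le C_k\big(R^kH+e^{-R}\big).
\]
\end{Theorem}
\begin{proof}
Let $\lambda^2:=32R$. Throughout, $|x|\le1/\eps$ and constants may depend on $k$.

1. \textbf{Splitting of frequencies.} Let $\vartheta$ be a real Schwartz function whose Fourier transform equals $1$ on the unit ball. Set
\[
\vartheta_\lambda:=\lambda^3\vartheta(\lambda\,\cdot),\qquad\Gamma_0(z):=\vartheta_\lambda(z)e^{-|z|^2/2},\qquad G(z):=e^{-|z|^2}.
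\]
Since $\frac12|y|^2+\frac12|z-y|^2=\frac14|z|^2+|y-\frac z2|^2$, we have
\[
(\psi_1-\Gamma_0*\psi_1)(z)=(2\pi)^{-3/2}e^{-|z|^2/4}\,(G-\vartheta_\lambda*G)(z/2).
\]
The Fourier transform of $G-\vartheta_\lambda*G$ vanishes for $|\xi|\le\lambda$ and is bounded by $Ce^{-|\xi|^2/4}$. So each derivative of this function is $O(e^{-\lambda^2/8})$ uniformly. There is a differential operator $P_\alpha$ of order $k$ with constant coefficients such that $P_\alpha\psi_1=(-z)^\alpha\psi_1$. With $\Gamma:=\lambda^{-k}P_\alpha\Gamma_0$ we get
\[
(-z)^\alpha\psi_1=\lambda^k\,\Gamma*\psi_1+S,\qquad\int|\Gamma|e^{|z|^2/4}dz\le C,\qquad\|S\|_{L^1}\le Ce^{-\lambda^2/8}.
\]
Let $\Gamma^\eps:=\eps^{-3}\Gamma(\cdot/\eps)$ and $S^\eps:=\eps^{-3}S(\cdot/\eps)$. Then
\begin{equation}\label{eq_split}
\rho\,m_\alpha=\lambda^k\,\Gamma^\eps*(\rho-\bar\rho)+S^\eps*(\mu-g)-(\rho-\bar\rho)\int z^\alpha d\bar\pi_x.
\end{equation}

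2. \textbf{An Orlicz estimate.} The function $\Theta(s):=s^2/(1+s)$ is convex and increasing on $[0,\infty)$. It satisfies $\Theta(s)\le s$, $\Theta(cs)\le c^2\Theta(s)$ for $c\ge1$, and $\Theta(|r-1|)\le C\Phi(r)$. Put $b:=\lambda^{-k}r|m_\alpha|$. By \eqref{eq_split} and Lemma \ref{th_gauss},
\[
b(x)\le\int|r(x')-1|\,n(x,x')\,dx'+\frac{|S^\eps|*(\mu+g)(x)}{\bar\rho(x)}+C|r(x)-1|,
\]
where $n(x,x'):=|\Gamma^\eps(x-x')|\bar\rho(x')/\bar\rho(x)$. Because $|x|\le1/\eps$ and $\bar\rho\in\Ac_C$,
\[
\frac{\bar\rho(x-\eps z)}{\bar\rho(x)}\le e^{C|z|+C\eps^2|z|^2}\le Ce^{|z|^2/4}.
\]
Thus $\int n(x,x')\,dx'\le C$, and Jensen's inequality gives $\Theta(\int|r-1|n\,dx')\le C\int\Theta(|r-1|)n\,dx'$. We multiply by $\bar\rho(x)$ and integrate, using $\Theta(s)\le s$ for the term with $S^\eps$. This yields
\begin{equation}\label{eq_orlicz}
\int_{|x|\le1/\eps}\Theta(b)\bar\rho\,dx\le C\big(H+e^{-\lambda^2/8}\big).
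\end{equation}

3. \textbf{The set $\{|m_\alpha|\le\lambda^k\}$.} Here $b\le r$ and $|m_\alpha|^2\rho=\lambda^{2k}\bar\rho\,b^2/r$. If $r\ge\frac12$, then $1+b\le3r$ and hence $b^2/r\le3\Theta(b)$. If $r<\frac12$, then $b^2/r\le\frac12\le C\Phi(r)$. By \eqref{eq_orlicz} this set contributes at most $C\lambda^{2k}(H+e^{-\lambda^2/8})\le C(R^kH+e^{-R})$.

4. \textbf{The set $\{|m_\alpha|>\lambda^k\}$.} By Lemma \ref{th_gauss}, $|m_\alpha|^2\le2\int|z|^{2k}d\pi_x+C_1$. If $\lambda^{2k}\le2C_1$, the theorem follows at once from \eqref{eq_pi}. Otherwise $|m_\alpha|^2\le4\int|z|^{2k}d\pi_x$ on this set, and therefore
\[
|m_\alpha|^2\le2|m_\alpha|^2-\lambda^{2k}\le\int\big(8|z|^{2k}-\lambda^{2k}\big)_+d\pi_x.
\]
By \eqref{eq_pi} the contribution is at most $8\int_{|z|^2>\lambda^2/8}|z|^{2k}\psi_1\,dz\le Ce^{-\lambda^2/32}=Ce^{-R}$.
\end{proof}

For a bounded vector field $Y$ we define the commutator
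\[
\Cc[Y]:=\int\nabla\log r\cdot\big(\psi_\eps*(Y\mu)-r\,\psi_\eps*(Yg)\big)\,dx=\int\nabla\log r\cdot\Big(\int Y\,d(\pi_x-\bar\pi_x)\Big)\rho\,dx.
\]
We estimate it by a Taylor expansion of $Y$, as Oelschl\"ager \cite{Oel} did for a quadratic energy.

\begin{Theorem}[\textbf{Commutator Estimate}]\label{th_comm}
Let $M\in\N$, $\|DY\|_\infty\le K$ and $\|Y\|_{C_b^{M+1}}\le K'$. There are $C=C(K)$ and $\eps_0=\eps_0(K,K',M)>0$ such that
\[
|\Cc[Y]|\le C\,\omega(H+\eps^M)\quad\text{ whenever }\eps\le\eps_0\text{ and }H\le\tfrac14.
\]
\end{Theorem}
\begin{proof}
Let $C'$ denote constants depending on $K,K',M$. For $|x|\le1/\eps$ we expand $Y$ at $x$. The constant term cancels, so
\[
\frac1\eps\Big|\int Y\,d(\pi_x-\bar\pi_x)\Big|\le K|\eps\nabla\log r|+C'\!\!\sum_{2\le|\alpha|\le M}\!\!\eps^{|\alpha|-1}|m_\alpha|+C'\eps^M\Big(1+\int|z|^{M+1}d\pi_x\Big).
\]
By Young's inequality, Theorem \ref{th_ehrling} and \eqref{eq_pi}, this region contributes at most
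\[
C(RH+e^{-R})+C'\sum_{k=2}^M\eps^{2k-2}(R^kH+e^{-R})+C'\eps^{2M}.
\]
Take $R:=-\log(H+\eps^M)\in[1,M|\log\eps|]$. Since $\eps^2R\to0$, the whole expression is at most $C\omega(H+\eps^M)$ for small $\eps$.

For $|x|>1/\eps$ we only use that $Y$ is Lipschitz. The integrand is bounded by
\[
K\Big(\int|z|\,d(\pi_x+\bar\pi_x)\Big)^2\rho\le C\Big(|x|^2+\int(|z|^2-\eps^{-2})_+\,d\pi_x\Big)\rho.
\]
By \eqref{eq_pinsker} and \eqref{eq_pi} its integral is at most $C(H+e^{-1/(C\eps^2)})$.
\end{proof}

\subsection{Results for the Landau Equation}
Let $Q(f,g):=(A*f):D^2g+8\pi fg$. Then $Q(g,g)=\dv\big(g\int B_{\log g}(\cdot,w)g(w)\,dw\big)$, so \eqref{eq_Landau} reads $\partial_tf=Q(f,f)$. Let $\Mc$ be the Maxwellian with the mass, momentum and energy of $f_0$.

\begin{Theorem}[\textbf{Smooth Solutions}]\label{th_smooth}
Under \ref{A1}, equation \eqref{eq_Landau} has a solution $f\ge0$ that is continuous on $[0,\infty)$ with values in the Schwartz space. It is unique among finite energy solutions that are bounded on bounded time intervals. Moreover, $\Hc(f_t|\Mc)$ decreases to $0$ as $t\to\infty$.
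\end{Theorem}
\begin{proof}
Global existence and the Schwartz bounds for positive times are due to Guillen and Silvestre \cite{GS}, and uniqueness to Fournier \cite{Fournier}. All derivatives of $f_0$ have Gaussian decay. So the regularity up to $t=0$ follows from local existence in $H^k$ with Gaussian weight, $k\ge4$, see \cite{HST}. The decay of the entropy is proved in \cite{CDH}.
\end{proof}

We also use Oleinik's theorem on degenerate parabolic equations, see \cite[Section 3.2]{SV}. Let $a,b,c,S\in\Bc$ with $a$ symmetric and positive semidefinite, and let $p_0\in C_b^\infty$. Then
\begin{equation}\label{eq_oleinik}
\partial_tp=a:D^2p+b\cdot\nabla p+cp+S,\qquad p|_{t=0}=p_0,
\end{equation}
has a unique bounded classical solution. It lies in $\Bc$, obeys the comparison principle, and satisfies $\|p_t\|_{C_b^k}\le C_k(\|p_0\|_{C_b^k}+\int_0^t\|S_s\|_{C_b^k}ds)$ for every $k$.

\begin{Lemma}[\textbf{Logarithmic Bounds and Linearization}]\label{th_log}
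\begin{enumerate}
\item It holds $D^2\log f\in\Bc$ and $U\in\Bc$. For some $K$ and all $t\in[0,T]$ we have $f_t\in\Ac_K$ and $[U]+\jb v|DU|\le K$.
\item For every tempered $S$ there is a tempered $p$ with $p|_{t=0}=0$ and
\[
\partial_t(fp)=Q(f,fp)+Q(fp,f)+fS.
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
\textit{Ad 1.} Since $f$ is a Schwartz function, $a:=A*f$ satisfies $|D^ka|\le C_k\jb v^{-1-k}$. Put
\[
u_0:=\log f_0,\qquad u_1:=\int_0^ta:(D^2u_0+\nabla u_0\otimes\nabla u_0)\,ds.
\]
By \ref{A1} and the product rule, $a\nabla u_0\in\Bc$ and $\nabla u_1\in\Bc$. Let $F\in\Bc$ solve \eqref{eq_oleinik} with $p_0=1$, $S=0$ and
\[
b=2a\nabla(u_0+u_1),\qquad c=a:D^2u_1+a\nabla(2u_0+u_1)\cdot\nabla u_1+8\pi f.
\]
Then $e^{-Ct}\le F\le e^{Ct}$. The function $\tilde f:=e^{u_0+u_1}F$ is bounded and solves the linear equation $\partial_t\tilde f=Q(f,\tilde f)$ with datum $f_0$. Hence $f=\tilde f$. As $|u_1|\le C\jb v$, the claims on $f$ follow. The formula $U=-a\nabla\log f+A*\nabla f$ gives $U\in\Bc$. The remaining bounds follow from \eqref{eq_Bsym}, $|B_{\log f}|\le C$ and $|\nabla_vB_{\log f}|\le C/|v-w|$.

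\textit{Ad 2.} The equation is equivalent to
\[
\partial_tp=a:D^2p+2a\nabla\log f\cdot\nabla p+8\pi fp+\big(A*(fp)\big):\frac{D^2f}f+S.
\]
Let $\|p\|_{k,m}:=\|\jb v^{-m}p\|_{C_b^k}$ with $m\ge2$. Conjugation with $\jb v^m$ leaves the coefficients of the local terms in $\Bc$. So the estimate for \eqref{eq_oleinik} holds in these norms. The nonlocal term is bounded in each of them, because $D^2f/f\in\jb v^2\Bc$. For $S$ with compact support, Picard iteration therefore yields a solution with $\sup_t\|p\|_{k,m}\le C_{k,m}\sup_t\|S\|_{k,m}$ for all $k,m$. A tempered $S$ is the limit of its smooth truncations in $\sup_t\|\cdot\|_{k,m}$, for each $k$ and sufficiently large $m$. The claim follows by linearity.
\end{proof}

The kernel $B_\varphi$ is discontinuous on the diagonal, so its quadrature error on a grid is only of finite order in $h$. We include this error in the approximate solution. This device is due to Strang \cite{Strang}, and Goodman, Hou and Lowengrub \cite{GHL} used it for point vortices.

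Let $\sigma=(\eps,h)$. For a vector field $V$ let $X_t$ be its flow and $g_t:=(X_t)_\#f_0$, so that $\partial_tg+\dv(gV)=0$. With $\Lc_0g:=\log g$ we define the remainder
\[
\Rc(t,v):=V(t,v)+\int B_{\Lc_\eps g_t}\big(v,X_t(y)\big)\,d\nu_{h,X_t^{-1}(v)}(y).
\]

\begin{Theorem}[\textbf{Approximate Solution}]\label{th_approx}
There is $K$, depending only on $f_0$ and $T$, with the following property. For every $M\ge3$ there are $C_M,\sigma_M>0$ and vector fields $V=V_\sigma$, $\sigma\in[0,\sigma_M]^2$, such that on $[0,T]$
\begin{gather}
g_t\in\Ac_K,\qquad[V]+\jb v|DV|\le K,\qquad\|V(t)\|_{C_b^{M+1}}\le C_M,\label{eq_app1}\\
\|g_t-f_t\|_{L^1}\le C_M|\sigma|^2,\qquad|\Rc|\le C_M|\sigma|^M\jb v^{C_M}.\label{eq_app2}
\end{gather}
\end{Theorem}
\begin{proof}
1. \textbf{Ansatz.} Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. For tempered fields $V_\gamma(t,v)$, indexed by $\gamma\in\N_0^2$, put
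\[
V:=U+\chi\big(|\sigma|^2\jb v^{2m}\big)\sum_{2\le|\gamma|<M}\sigma^\gamma V_\gamma.
\]
This field is tempered, and the cutoff does not affect its Taylor coefficients at $\sigma=0$. On the support of the cutoff we have $\jb v^m\le C/|\sigma|$. So for large $m$,
\[
\jb v|D^j(V-U)|\le C_M|\sigma|\quad\text{ for }j\le M+1.
\]
Moreover,
\[
(\partial_t+V\cdot\nabla)\log(g/f)=-\dv(V-U)-(V-U)\cdot\nabla\log f,
\]
whence $\|\log(g/f)\|_{C_b^2}\le C_M|\sigma|$. For small $\sigma_M$, Lemma \ref{th_log} now gives \eqref{eq_app1} with $K$ independent of $M$. The same equation gives $|\log(g/f)|\le C_M|\sigma|^2\jb v^{C_M}$, and hence the first bound in \eqref{eq_app2}.

2. \textbf{The flow and $\Lc_\eps g$ are tempered.} The map $X_t$ is uniformly bi-Lipschitz and $|X_t-\mathrm{id}|\le KT$. Each derivative of the forward or backward flow solves a linear ordinary differential equation with the bounded matrix $DV$. Its source is built from derivatives of $V$ and lower order derivatives of the flow. By induction $X$ and $X^{-1}$ are tempered, and so is $\log g$.

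Next, $\bar\rho(x)=\int g(x+\eps z)\psi_1(z)\,dz$ is smooth up to $\eps=0$. Any of its $(\sigma,x)$-derivatives, divided by $\bar\rho(x)$, is the $\bar\pi_x$-mean of a function of polynomial growth in $(x,z)$. By Lemma \ref{th_gauss}, $\log\bar\rho$ is tempered. Thus so is $\ell:=\Lc_\eps g=\int\log\bar\rho(\cdot+\eps z)\psi_1(z)\,dz$.

3. \textbf{The remainder is tempered.} Let $x:=X_t^{-1}(v)$ and $F(y):=f_0(x+y)B_\ell(v,X_t(x+y))$. For $s>0$ and $\theta\in\mathbb S^2$ we have $X_t(x+s\theta)=v+sG$ with $G:=\int_0^1DX_t(x+\tau s\theta)\theta\,d\tau$. The bi-Lipschitz bound gives $|G|\ge c$. By homogeneity of $A$,
\[
F(s\theta)=\tilde F(s,\theta):=-f_0(x+s\theta)\,A(G)\int_0^1D^2\ell(v+\tau sG)\,G\,d\tau.
\]
So $\tilde F$ is smooth up to $s=0$. As $f_0$ is a Schwartz function, each derivative of $\tilde F$ in $(s,\theta,\sigma,v)$ is bounded by $C_n\jb v^{C_n}\jb s^{-n}$ for every $n$.

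Let $\chi_0\in C_c^\infty(B_1(0))$ equal $1$ near $0$ and put $F_h(y):=\tilde F(h|y|,y/|y|)$. For $j\ge2$ let $\beta_j(y):=\sum_{n\in\Z^3\setminus\{0\}}|2\pi n|^{-2j}e^{2\pi in\cdot y}$, a bounded function. Poisson's formula for $(1-\chi_0)F_h$ gives, for $h>0$,
\begin{equation}\label{eq_EM}
h^3\sum_{n\neq0}F(hn)=\int F\,dy+h^3\int\Big(\beta_j\,(-\Delta)^j\big((1-\chi_0)F_h\big)-\chi_0F_h\Big)\,dy.
\end{equation}
A $y$-derivative acts on $F_h$ as $|y|^{-1}$ times a combination of $s\partial_s$ and angular derivatives. An $h$-derivative costs at most a factor $\jb y$. So the $(\sigma,v)$-derivatives of order $i$ of the last integrand are bounded by $C\jb v^C\jb y^{i-2j}$, uniformly down to $h=0$. This is integrable in $y$ for $2j>i+3$.

The right-hand side of \eqref{eq_EM} equals $\Rc-V$, also for $h=0$. Since $j$ is arbitrary, $\Rc$ is tempered. Note that $\int F\,dy=\int B_\ell(v,w)g(w)\,dw$.

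4. \textbf{Choice of the coefficients.} At $\sigma=0$ we have $g=f$ and $\Rc=0$. The first order Taylor coefficients of $\Rc$ vanish too. Indeed, $V$ has none, $\psi_1$ is even, and the last term in \eqref{eq_EM} carries the factor $h^3$.

By Steps 2 and 3, all Taylor coefficients may be computed by differentiating the flow equation and differentiating under the integrals. By the chain rule, the coefficient of $\sigma^\gamma$ in $\Rc$, $2\le|\gamma|<M$, equals $\Tc V_\gamma-S_\gamma$. Here $S_\gamma$ is tempered and depends only on the $V_{\gamma'}$ with $|\gamma'|<|\gamma|$, and not on $m$. The operator $\Tc$ is the linearization of $\Rc$ with respect to $V$ at $\sigma=0$:
\[
\Tc Y=Y+\mathcal Kp,\qquad\mathcal Kp(v):=\int\big(B_p(v,w)+B_{\log f}(v,w)p(w)\big)f(w)\,dw,
\]
where $p$ is determined by
\begin{equation}\label{eq_p}
\partial_t(fp)+\dv(fpU+fY)=0,\qquad p|_{t=0}=0.
\end{equation}
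To solve $\Tc Y=S_\gamma$, take $p$ from Lemma \ref{th_log} with $S=-\dv(fS_\gamma)/f$, and set $Y:=S_\gamma-\mathcal Kp$. This field is tempered, since $\mathcal Kp$ is a sum of products of tempered functions with convolutions of $A$ and Schwartz functions. The identity
\[
Q(f,fp)+Q(fp,f)=\dv(f\,\mathcal Kp-fpU)
\]
shows that \eqref{eq_p} holds.

We choose the $V_\gamma$ inductively in this way, and afterwards $m$ and $\sigma_M$. Then all Taylor coefficients of $\Rc$ of order less than $M$ vanish. Taylor's theorem gives the second bound in \eqref{eq_app2}.
\end{proof}

\section{Properties of Solutions to the Regularized Landau Equation}\label{sec_reg}
\subsection{Existence, Conservation Laws and Initial Data}

\begin{Theorem}[\textbf{Existence and Conservation Laws}]\label{th_ex}
Let $\eps>0$. Every solution conserves momentum and energy, and $\int\rho_t\log\rho_t\,dx$ is nonincreasing. For positive masses and distinct initial positions, \eqref{eq_particles} has a unique global solution, and the positions stay distinct. For every $\mu_0$ with finite second moment, \eqref{eq_reg1}--\eqref{eq_reg2} has a global solution.
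\end{Theorem}
\begin{proof}
Here constants depend on $\eps$ and on a bound for the second moment.

1. \textbf{Bounds.} We apply \eqref{eq_score} to a ball around $0$ of mass at least $\frac12$. This gives $|\log\rho|\le C\jb x^2$ and $|\nabla\log\rho|+|\nabla\Lc_\eps\mu|+|D^2\Lc_\eps\mu|\le C\jb x$. Distinguishing $|v-w|\le1$ and $|v-w|>1$, we find
\begin{equation}\label{eq_Bcrude}
|B_{\Lc_\eps\mu}(v,w)|\le C\min\{\jb v,\jb w\}.
\end{equation}
In particular $U_\eps[\mu]$ is bounded. For $|\nabla\varphi|\le C\jb v$, \eqref{eq_Bsym} gives
\begin{equation}\label{eq_weak}
\int\nabla\varphi\cdot U_\eps[\mu]\,d\mu=-\frac12\iint\big(\nabla\varphi(v)-\nabla\varphi(w)\big)\cdot B_{\Lc_\eps\mu}(v,w)\,d\mu(v)\,d\mu(w).
\end{equation}

2. \textbf{Conservation laws.} By truncation, $v$ and $|v|^2$ are admissible test functions. For them \eqref{eq_weak} vanishes by \eqref{eq_Bsym}. Moreover, $\partial_t\rho=-\dv\psi_\eps*(U_\eps[\mu]\mu)$ satisfies $\int\jb x^2|\partial_t\rho|\,dx\le C$. Hence $\int\rho\log\rho$ is locally Lipschitz in time. Its derivative is \eqref{eq_weak} with $\varphi=\Lc_\eps\mu$, which is nonpositive.

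3. \textbf{Particles.} The right-hand side of \eqref{eq_particles} is smooth while the positions are distinct. It is bounded by Steps 1 and 2. Suppose that the maximal time $T_*$ is finite. Then all $v_i$ converge as $t\to T_*$, and at least two have the same limit. Let $I$ be the set of all indices with this limit. As for point vortices, consider the barycentre $c(t)$ of these particles and $j(t):=\sum_{i\in I}m_i|v_i-c|^2>0$.

By \eqref{eq_Bsym} the interactions within $I$ do not contribute to $j'$. The field $F_t$ generated by the other particles is Lipschitz near the common limit, uniformly for $t$ near $T_*$. Thus
\[
j'=2\sum_{i\in I}m_i(v_i-c)\cdot\big(F_t(v_i)-F_t(c)\big)\ge-Cj.
\]
This contradicts $j(t)\to0$.

4. \textbf{General data.} Approximate $\mu_0$ narrowly by finitely supported measures with bounded second moments. The particle solutions $\mu^n$ have bounded second moments and bounded velocities. So a subsequence converges in the $1$-Wasserstein distance, locally uniformly in time, to a curve $\mu$. By Step 1 and dominated convergence, $\Lc_\eps\mu^n_t\to\Lc_\eps\mu_t$ in $C^2_{\rm loc}$. For $\varphi\in C_c^\infty$ the integrands on the right of \eqref{eq_weak} are continuous, also on the diagonal. They are uniformly bounded by \eqref{eq_Bcrude} and converge locally uniformly. Hence $\mu$ is a solution.
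\end{proof}

\begin{Lemma}[\textbf{Initial Data}]\label{th_data}
Let \ref{A1} hold and let $\eps$ be small. For grid data with $h\le\eps$ and every $j\ge4$,
\[
H_0+\|\mu_0-\nu_{h,x_0}\|_{TV}\le C_j(h/\eps)^j+Ce^{-L^2/C}.
\]
If $\mu_0$ is the empirical measure of $N$ independent samples of $f_0$, then $\E H_0\le C(N\eps^3)^{-1/2}$.
\end{Lemma}
\begin{proof}
Take $g=f_0$. By Poisson's formula $\nu_{h,x_0}$ has mass $1+O(h^j)$. Its mass outside $[-L,L]^3$ is $O(e^{-L^2/C})$. So the normalizing constant satisfies $Z\ge c$ and $|Z-1|\le C_jh^j+Ce^{-L^2/C}$. This proves the bound in total variation.

The quotient $\psi_\eps*\nu_{h,x_0}(x)/\bar\rho(x)$ is the Riemann sum of the density of $\bar\pi_x$. By Poisson's formula and Lemma \ref{th_gauss} it equals $1+O((h/\eps)^j)$, uniformly in $x$. Hence $H_0\le\log\sup r\le C_j(h/\eps)^j-\log Z$.

In the random case $\E r=1$ and $\E r^2\le1+(N\eps^3\bar\rho)^{-1}$. By Jensen's inequality, $\E[r\log r]\le\log\E r^2\le(N\eps^3\bar\rho)^{-1/2}$. We multiply by $\bar\rho$ and integrate.
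\end{proof}

\subsection{Uniform Stability Estimate}
Let $\mu$ be a solution of \eqref{eq_reg1}, and let $g_t\in\Ac_K$ solve $\partial_tg+\dv(gV)=0$ with a continuous field $V$. At each time we set
\begin{gather*}
\phi:=\Lc_\eps\mu-\Lc_\eps g=\psi_\eps*\log r,\qquad W(v):=V(v)+\int B_{\Lc_\eps g}(v,w)\,d\mu(w),\\
\Dc:=\frac12\iint\big(\nabla\phi(v)-\nabla\phi(w)\big)\cdot B_\phi(v,w)\,d\mu(v)\,d\mu(w)\ge0.
\end{gather*}
Thus
\begin{equation}\label{eq_UV}
U_\eps[\mu]-V=-\int B_\phi(\cdot,w)\,d\mu(w)-W.
\end{equation}

\begin{Theorem}[\textbf{Stability}]\label{th_stab}
Let $\|DV(t)\|_\infty\le K$ and $\|V(t)\|_{C_b^{M+1}}\le K'$. There are $C>0$ and $c_0\in(0,\frac14]$, depending only on $K$, and $\eps_0=\eps_0(K,K',M)>0$ such that for $\eps\le\eps_0$ and almost all $t$ with $H(t)\le c_0$
\[
H'+\frac12\Dc\le C\,\omega(H+\eps^M)+C\int\jb v[W]^2\,d\mu.
\]
\end{Theorem}
\begin{proof}
1. \textbf{Entropy identity.} By the bounds in the proof of Theorem \ref{th_ex}, and since $|\partial_t\log\bar\rho|\le C_\eps\jb x$, the function $H$ is locally Lipschitz with
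\[
H'=\int\nabla\log r\cdot\psi_\eps*(U_\eps[\mu]\mu)\,dx-\int\nabla r\cdot\psi_\eps*(Vg)\,dx.
\]
Write $\zeta:=\nabla\phi$. By \eqref{eq_UV} and symmetrization,
\begin{equation}\label{eq_entropy}
H'+\Dc=\Cc[V]-\int\zeta\cdot W\,d\mu.
\end{equation}

2. \textbf{Moments of $\zeta$.} For a fixed vector field $Y\in C_c^\infty$,
\[
\int\zeta\cdot Y\,d\mu=\Cc[Y]-\int(r-1)\,\psi_\eps*\dv(Yg)\,dx.
\]
Since $|\dv(Yg)|\le Cg$, Theorem \ref{th_comm} and \eqref{eq_pinsker} give
\begin{equation}\label{eq_mom}
\Big|\int\zeta\cdot Y\,d\mu\Big|\le C(H+\eps^M)^{1/2}.
\end{equation}
We use this for finitely many fixed $Y$ only.

3. \textbf{Coercivity.} We adapt an argument of Desvillettes \cite{Desv}. Fix nonzero functions $\chi_0,\chi_1,\chi_2\ge0$ in $C_c^\infty$, supported in the balls of radius $\frac1{10}$ around $0,e_1,e_2$. For small $c_0$ and $\eps$,
\[
\int\chi_k\,d\mu\ge\int\chi_kg\,dv-C(\sqrt H+\eps)\ge c.
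\]
Let $b_k$ be the barycentre of $\chi_k\mu$, which lies in the corresponding ball. Let $q(v,w):=(v-w)\times(\zeta(v)-\zeta(w))$. We integrate $q(v,\cdot)$ against $\chi_k\mu$ and use \eqref{eq_mom} for the terms containing $\zeta(w)$. This gives
\[
|(v-b_k)\times\zeta(v)|\le C\int_{|w|\le2}|q(v,w)|\,d\mu(w)+C\jb v(H+\eps^M)^{1/2}.
\]
The differences of these three cross products control $\zeta$, because $\sum_{k=1,2}|(b_k-b_0)\times\zeta|\ge\frac35|\zeta|$. So the same bound holds for $|\zeta|+|v\times\zeta|$. Now $\Dc=\frac12\iint_{v\ne w}|q|^2|v-w|^{-3}d\mu\,d\mu$, and $|v-w|\le3\jb v$ for $|w|\le2$. Therefore
\begin{equation}\label{eq_coerc}
\int\jb v^{-3}\big(|\zeta|+|v\times\zeta|\big)^2d\mu\le C(\Dc+H+\eps^M).
\end{equation}

4. \textbf{Conclusion.} The identity $|v|^2\zeta\cdot W=(v\cdot\zeta)(v\cdot W)+(v\times\zeta)\cdot(v\times W)$ implies
\[
\jb v|\zeta\cdot W|\le\big(|\zeta|+|v\times\zeta|\big)[W].
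\]
By Young's inequality and \eqref{eq_coerc}, the last term in \eqref{eq_entropy} is at most $\frac12(\Dc+H+\eps^M)+C\int\jb v[W]^2d\mu$. Theorem \ref{th_comm} bounds $\Cc[V]$.
\end{proof}

\section{Proof of Theorem \ref{th_conv} (Convergence)}\label{sec_conv}
We use the following form of Osgood's lemma. If $y$ is absolutely continuous with values in $(0,1/e]$, then
\begin{equation}\label{eq_osgood}
y'\le C\omega(y)\quad\text{ implies }\quad y(t)\le y(0)^{e^{-Ct}}.
\end{equation}
This follows by differentiating $\log\log(1/y)$.

\medskip\noindent\textit{Ad 1.} We apply Theorem \ref{th_stab} with $g=f$, $V=U$ and $M=4$, which is possible by Lemma \ref{th_log}. We claim the consistency estimate
\begin{equation}\label{eq_cons}
[W]\le C\big(\sqrt H+\eps^2\big)\quad\text{ if }H\le c_0.
\end{equation}
Fix $v$, let $\ell:=\Lc_\eps f$ and put $\hat B_\varphi(w):=(B_\varphi(v,w),\,w\cdot B_\varphi(v,w))$. By \eqref{eq_Bsym},
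\[
(W,v\cdot W)=\int\hat B_{\ell-\log f}\,f\,dw+\int\hat B_\ell\,d(\mu-f).
\]
Lemma \ref{th_gauss} gives $|\hat B_{\ell-\log f}|\le C\eps^2\jb w^2(1+|v-w|^{-1})$. So the first integral is $O(\eps^2)$.

The same lemma gives $|\hat B_\ell|\le C\jb w$ and $|D^2\hat B_\ell|\le C\jb w(1+|v-w|^{-2})$. Distinguishing $|y|\le\frac12|v-w|$ from the opposite case, we get
\[
|\hat B_\ell(w+y)+\hat B_\ell(w-y)-2\hat B_\ell(w)|\le C\jb w\jb y|y|^2\big(1+|v-w|^{-2}\big).
\]
We integrate against $\psi_\eps(y)$ if $|v-w|>\eps$, and use $|\hat B_\ell|\le C\jb w$ otherwise. This yields
\[
|\psi_\eps*\hat B_\ell-\hat B_\ell|\le Cb,\qquad b(w):=\jb w\Big(\eps^2+\frac{\eps^2}{\eps^2+|v-w|^2}\Big).
\]
The function $b$ changes by a bounded factor on balls of radius $\eps$, so $b\le C\psi_\eps*b$. Also $b\le2\jb w$ and $\int b\bar\rho\le C\eps^2$. With \eqref{eq_pinsker} we conclude that
\[
\Big|\int\hat B_\ell\,d(\mu-f)\Big|\le\int|\hat B_\ell||\rho-\bar\rho|\,dw+C\int b\,(\rho+\bar\rho)\,dw\le C\big(\sqrt H+\eps^2\big).
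\]
This proves \eqref{eq_cons}.

By \eqref{eq_pinsker}, $\int|v|^2d\mu\le\int|x|^2\rho\,dx\le C$. Hence $y:=H+\eps^4$ satisfies $y'\le C\omega(y)$ as long as $y\le c_0$. If $y(0)^{e^{-Ct}}<c_0$, then \eqref{eq_osgood} and continuity give
\begin{equation}\label{eq_Hrate}
H(t)+\eps^4\le(H_0+\eps^4)^{e^{-Ct}}.
\end{equation}
The assertion then follows from $\|\rho-f\|_{L^1}\le\sqrt{2H}+\|\psi_\eps*f-f\|_{L^1}\le C\sqrt y$. If $y(0)^{e^{-Ct}}\ge c_0$, it is trivial because $\|\rho-f\|_{L^1}\le2$.

\medskip\noindent\textit{Ad 2.} If $\mu_0=f_0$, set $h:=0$. Let $M\ge3$, to be fixed at the end, and take $V,X,g$ from Theorem \ref{th_approx} with $\sigma=(\eps,h)$. Constants $C$ are independent of $M$, constants $C_M$ may depend on it, and $\eps$ is small depending on $M$ and $\kappa$. Put $\delta:=\eps^{1+\kappa}\ge h$. By Lemma \ref{th_data},
\begin{equation}\label{eq_init}
H_0+\|\mu_0-\nu_{h,x_0}\|_{TV}\le\eps^M.
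\end{equation}

1. \textbf{Trajectories.} There is a random absolutely continuous curve $v=v_t$ with law $\mu_t$ and $\dot v_t=U_\eps[\mu_t](v_t)$. For grid data we pick particle $i$ with probability $m_i$. For $\mu_0=f_0$ this is the superposition principle \cite[Theorem 8.2.1]{AGS}, which applies since the field is bounded. Set
\[
\bar v:=X_t(v_0),\qquad\xi:=v-\bar v,\qquad J:=\E|\xi|^2,\qquad y:=H+J+\eps^M.
\]
Then $y(0)\le2\eps^M$. We take $M$ so large that this is less than $\delta^5$, and work on the maximal interval $[0,T']\subset[0,T]$ on which $y\le\delta^5$.

A star denotes an independent copy, and $\E_*,\Pb_*$ act on this copy only. Let $z:=v-v_*$ and $\bar z:=\bar v-\bar v_*$. On $\{\bar z=0\}$ we have $z=0$ almost surely, so this event contributes nothing below. The map $X_t$ is uniformly bi-Lipschitz with $|X_t-\mathrm{id}|\le C$. Comparing grid sums with integrals, we obtain $\E\,e^{|\bar v|^2/C}\le C$ and, for all $s>0$ and $x\in\R^3$,
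\begin{equation}\label{eq_ref}
\Pb_*(0<|\bar z|\le s)\le Cs^3,\qquad\Pb_*(|\bar v_*-x|\le s)\le C(s+h)^3,\qquad\E_*\frac{\mathbf 1_{\bar z\ne0}}{|\bar z|^2}\le\frac C{\jb{\bar v}^2}.
\end{equation}
By Chebyshev's inequality and $J\le\delta^5$,
\begin{equation}\label{eq_balls}
\mu(B_s(x))\le C(2s+h)^3+J/s^2\le Cs^3\quad\text{ for }s\ge\delta.
\end{equation}

2. \textbf{Estimate of $W$.} Let $\bar W:=V(\bar v)+\E_*B_{\Lc_\eps g}(\bar v,\bar v_*)$. Since $\nu_{h,v_0}=\nu_{h,x_0}$, it differs from $\Rc(t,\bar v)$ by at most $C\|\mu_0-\nu_{h,x_0}\|_{TV}$. So $|\bar W|\le C_M\eps^M\jb{\bar v}^{C_M}$ by \eqref{eq_app2} and \eqref{eq_init}. On $\{|\xi|\le1\}$, the bounds \eqref{eq_app1}, \eqref{eq_Blip} and \eqref{eq_ref} give
\[
|W(v)-\bar W|\le\frac{C|\xi|}{\jb{\bar v}}+C\,\E_*\Big[\frac{|\xi|+|\xi_*|}{|\bar z|}\mathbf 1_{\bar z\neq0}\Big]\le C\,\frac{|\xi|+\sqrt J}{\jb{\bar v}}.
\]
Hence $[W](v)\le C(|\xi|+\sqrt J)+C_M\eps^M\jb{\bar v}^{C_M}$ there. In addition, $[W]\le C$ everywhere by \eqref{eq_app1} and \eqref{eq_Bsym}.

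Let $R\ge1$. We use the first bound on $\{|\xi|\le1,\ |\bar v|\le R\}$. On the complement we use the second one, together with $\jb v\le CR|\xi|^2+C\jb{\bar v}\mathbf 1_{|\bar v|>R}$. Choosing $R=\log(1/y)$, we arrive at
\begin{equation}\label{eq_West}
\int\jb v[W]^2d\mu\le C(RJ+e^{-R})+C_M\eps^{2M}\le C\omega(y).
\end{equation}

3. \textbf{Estimate of $J'$.} By \eqref{eq_UV} and symmetrization,
\[
J'=2\,\E\big[\xi\cdot(V(v)-V(\bar v)-W(v))\big]-\E\E_*\big[(\xi-\xi_*)\cdot B_\phi(v,v_*)\big].
\]
The first term is at most $C\omega(y)$ by \eqref{eq_West}. We split the second one according to the symmetric event $E:=\{|z|<\min(|\bar z|/2,\delta)\}$.

Outside $E$ we have $|z|^{-1}\le2|\bar z|^{-1}+|z|^{-1}\mathbf 1_{|z|\ge\delta}$. By \eqref{eq_ref} and \eqref{eq_balls}, the right-hand side has bounded $\E_*$-expectation. The Cauchy--Schwarz inequality for the form $A(z)$ therefore bounds this part by
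\[
\frac12\Dc+\E\E_*\Big[\frac{|\xi-\xi_*|^2}{|z|}\mathbf 1_{E^c}\Big]\le\frac12\Dc+CJ.
\]

On $E$ it suffices, by symmetry, to consider $E':=E\cap\{|\xi_*|\le|\xi|\}$. There $0<|\bar z|\le2|\xi-\xi_*|\le4|\xi|$ and $|z|<\delta$. By \eqref{eq_ref} and \eqref{eq_balls}, $P:=\Pb_*(E')$ satisfies
\[
P\le C\min\{|\xi|,\delta\}^3,\qquad P\le\mu(B_\eps(v)).
\]
Assume $P>0$. We use $D^2\Lc_\eps\mu=\nabla\psi_\eps*\nabla\log\rho$ and \eqref{eq_score} with $s=\eps$. On $E'$ this gives
\[
|B_\phi(v,v_*)|\le\sup_{B_\eps(v)}|D^2\phi|\le C\eps^{-2}\sqrt{\log(e/P)}.
\]
Writing $P=P^{1/3}P^{2/3}$, we find
\[
\E_*\big[|\xi-\xi_*||B_\phi(v,v_*)|\mathbf 1_{E'}\big]\le C\eps^{-2}|\xi|\,P\sqrt{\log(e/P)}\le C|\xi|^2\,\frac{\delta^2\sqrt{|\log\delta|}}{\eps^2}\le C|\xi|^2.
\]
Altogether, $J'\le\frac12\Dc+C\omega(y)$.

4. \textbf{Conclusion.} We add this to Theorem \ref{th_stab} and use \eqref{eq_West}. The result is $y'\le C_*\omega(y)$ on $[0,T']$, where $C_*$ does not depend on $M$. Now fix $M$ with $Me^{-C_*T}\ge5(1+\kappa)+1$. By \eqref{eq_osgood},
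\[
y\le(2\eps^M)^{e^{-C_*T}}\le2\eps\,\delta^5<\delta^5\quad\text{ on }[0,T'].
\]
Hence $T'=T$. Finally, \eqref{eq_app2} gives
\[
\|\rho-f\|_{L^1}\le\sqrt{2H}+\|g-f\|_{L^1}+\|\psi_\eps*f-f\|_{L^1}\le C_M\eps^2.
\]

\medskip\noindent\textit{Ad 3.} Fix $T>0$. By the first assertion, the convergence is uniform on $[0,T]$. By \eqref{eq_Hrate}, $\Hc(\rho_T|\psi_\eps*f_T)\to0$. Since $|\log(\psi_\eps*f_T/\Mc)|\le C\jb x^2$, estimate \eqref{eq_pinsker} and dominated convergence give
\[
\Hc(\rho_T|\Mc)=\Hc(\rho_T|\psi_\eps*f_T)+\int\rho_T\log\frac{\psi_\eps*f_T}\Mc\,dx\longrightarrow\Hc(f_T|\Mc).
\]
The function $\log\Mc$ is a linear combination of $1$, $v$ and $|v|^2$. So $\Hc(\rho_t|\Mc)$ is nonincreasing by Theorem \ref{th_ex}. The same holds for $\Hc(f_t|\Mc)$. Pinsker's inequality yields
\[
\limsup\ \sup_{t\ge T}\|\rho_t-f_t\|_{L^1}\le2\sqrt{2\Hc(f_T|\Mc)}.
\]
By Theorem \ref{th_smooth} the right-hand side tends to $0$ as $T\to\infty$. The proof of Theorem \ref{th_conv} is complete.\hfill$\square$

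\end{document}
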